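\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{{\mathbb{R}}}
\newcommand\bbE{{\mathbb{E}}}
\newcommand\bbP{{\mathbb{P}}}
\newcommand\bbK{{\mathbb{K}}}
\newcommand\calF{{\mathcal{F}}}
\newcommand\sL{{\mathcal{L}}}
\newcommand\rd{{\mathrm{d}}}
\newcommand\id{{\mathbf{1}}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf A Sharp Uniqueness Criterion for Stable Processes\\ with Arbitrary Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

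\begin{abstract}
Let $Y$ be a rotationally symmetric $\alpha$-stable process on $\R^d$ with $1<\alpha<2$, and let $b$ be an arbitrary Borel vector field on $[0,T]\times\R^d$. We prove that uniqueness in law holds for $\rd X_t=\rd Y_t+b(t,X_t)\rd t$ among solutions with $\int_0^T|b(t,X_t)|^{\alpha/(\alpha-1)}\rd t<\infty$ a.s. This is the stable counterpart of the uniqueness theorem that Girsanov's transform gives for Brownian motion. It is a special case of a necessary and sufficient criterion. Consider solutions whose drift accumulates at most a multiple of $\omega(v)$ over any set of times of measure $v$. Uniqueness holds in this class for every $b$ if and only if $\int_0^1\omega(v)^{-\alpha}\rd v=\infty$, which is Khintchine's test for $Y$. The criterion gives well-posedness for critical drifts of any size and for logarithmically supercritical drifts. In the finite energy theorem, a Kato class vector field may be added to the drift.
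\end{abstract}

\section{Introduction}\label{S:1}

Fix $d\geq1$, $\alpha\in(1,2)$ and $T>0$, and put $\alpha':=\alpha/(\alpha-1)$. Let $Y$ be the L\'evy process in $\R^d$ with $Y_0=0$ and $\bbE\exp(\mathrm{i}\xi\cdot Y_t)=\exp(-t|\xi|^\alpha)$. We write $\sL:=\Delta^{\alpha/2}$ for its generator, $P_t$ for its semigroup and $p(t,x)$ for its density. The Lebesgue measure of a set $E$ is $|E|$. For a finite measure $\mu$, $\|\mu\|$ is the total variation norm and $\mu(f):=\int f\,\rd\mu$.

Given a Borel function $b:[0,T]\times\R^d\to\R^d$, we study the stochastic differential equation (SDE)
\begin{equation}\label{e:sde}
\rd X_t=\rd Y_t+b(t,X_t)\,\rd t,\qquad 0\le t\le T .
\end{equation}
A weak solution consists of a probability space with a right continuous filtration $(\calF_t)$, an $(\calF_t)$-L\'evy process $Y$ as above, and an adapted c\`adl\`ag process $X$ such that $\int_0^T|b(t,X_t)|\rd t<\infty$ a.s.\ and \eqref{e:sde} holds.

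If $Y$ is replaced by Brownian motion, one theorem covers all drifts at once. By Girsanov's transform, two weak solutions with the same initial distribution and with $\int_0^T|b(t,X_t)|^2\rd t<\infty$ a.s.\ have the same law \cite[Proposition 5.3.10]{KaS}. As Chen and Wang \cite{CW} point out, no change of measure produces the drift in \eqref{e:sde}. They prove weak uniqueness by a resolvent expansion when $b=b(x)$ lies in the Kato class $\bbK_{d,\alpha-1}$, that is, when
\[
\lim_{r\downarrow0}\ \sup_{x\in\R^d}\int_{B(x,r)}\frac{|b(y)|}{|x-y|^{d+1-\alpha}}\,\rd y=0 .
\]
The other uniqueness theorems known to us also place $b$ in a particular function space. In this paper we assume nothing about $b$, and ask how large the drift may be \emph{along the solution}.

\begin{defn}\label{D:1}
A \emph{modulus} is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(v)>0$ for $v>0$. A weak solution of \eqref{e:sde} is \emph{$\omega$-controlled} if for every $\delta>0$ there are a stopping time $\sigma$ with $\bbP(\sigma\le T)\le\delta$ and a constant $A$ such that
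\begin{equation}\label{e:control}
\bbE\int_0^{T\wedge\sigma}\varphi(t,X_t)\,|b(t,X_t)|\,\rd t\le A\,\omega\Big(\bbE\int_0^{T\wedge\sigma}\varphi(t,X_t)\,\rd t\Big)
\end{equation}
for every Borel $\varphi:[0,T]\times\R^d\to[0,1]$.
\end{defn}

The main example (see Lemma \ref{L:path}) is a solution that satisfies the pathwise condition
\begin{equation}\label{e:path}
\sup_{E\subset[0,T],\ |E|>0}\ \frac1{\omega(|E|)}\int_E|b(t,X_t)|\,\rd t<\infty\qquad\text{a.s.}
\end{equation}
Our main result determines exactly which moduli give uniqueness.

\begin{thm}\label{T:main}
Let $\omega$ be a modulus.

{\rm (i)} Suppose that
\begin{equation}\label{e:K}
\int_0^1\frac{\rd v}{\omega(v)^\alpha}=\infty .
\end{equation}
Then for every Borel $b$, any two $\omega$-controlled weak solutions of \eqref{e:sde} with the same initial distribution have the same law. Every such solution is a Markov process with respect to its filtration. If the initial distributions differ, the total variation distance between the time-$t$ distributions is nonincreasing in $t$.

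{\rm (ii)} Suppose that \eqref{e:K} fails, and let $b(t,x)=\omega'(t)\sgn(x_1)e_1$. Then \eqref{e:sde} has two weak solutions that start from $0$, satisfy \eqref{e:path}, and have different laws.
\end{thm}

By a theorem of Khintchine \cite{Kh}, \eqref{e:K} holds if and only if $\limsup_{t\downarrow0}|Y_t|/\omega(t)=\infty$ a.s. So uniqueness holds precisely when the noise can overtake the modulus of the drift. The choice $\omega(v)=v^{1/\alpha}$ gives the analogue of the Brownian theorem.

\begin{cor}\label{C:energy}
For every Borel $b$ and every initial distribution, uniqueness in law holds among the weak solutions of \eqref{e:sde} with
\begin{equation}\label{e:energy}
\int_0^T|b(t,X_t)|^{\alpha/(\alpha-1)}\,\rd t<\infty\qquad\text{a.s.}
\end{equation}
This is false for every smaller exponent.
\end{cor}

Theorem \ref{T:main} goes further than this, and there it has no Brownian analogue. Indeed, the three-dimensional Bessel process from $0$ and its negative both solve $\rd X_t=\rd B_t+X_t^{-1}\rd t$. Both satisfy \eqref{e:control} with $\omega(v)=v^{1/2}$, although $\int_0^1\omega^{-2}\rd v=\infty$.

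The next two corollaries give existence and uniqueness under explicit conditions on $b$. In the first, uniqueness holds among all weak solutions.

\begin{cor}\label{C:time}
Suppose that $|b(t,x)|\le f(t)$ with $0\neq f\in L^1(0,T)$, and let $\omega_f(v):=\sup_{|E|\le v}\int_Ef\,\rd t$. Then \eqref{e:sde} has a weak solution for every initial distribution. It is unique in law if $\omega_f$ satisfies \eqref{e:K}. In particular, for $K>0$ and $\gamma\ge0$, the bound
\[
|b(t,x)|\le K\,t^{-1/\alpha'}\big(\log(e+1/t)\big)^{\gamma}
\]
guarantees weak uniqueness if and only if $\gamma\le1/\alpha$.
\end{cor}

\begin{cor}\label{C:div}
Let $d\ge2$. Suppose that, for some $K>0$ and all $t\in[0,T]$, we have $\dv b(t,\cdot)\ge-K$ in the sense of distributions and
\begin{equation}\label{e:weakL}
\big|\{x:|b(t,x)|>\lambda\}\big|\le K\big(\lambda^{-\alpha}\log\lambda\big)^{\frac d{\alpha(\alpha-1)}},\qquad\lambda\ge2 .
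\end{equation}
Then from every starting point there is exactly one law of a weak solution such that $X_t$ has a density bounded by a constant times $t^{-d/\alpha}$. It is the limit of the solutions with mollified drift.
\end{cor}

Without the logarithm, \eqref{e:weakL} is the scale invariant condition $b\in L^\infty_tL^{d/(\alpha-1),\infty}_x$, with a norm of any size. With the logarithm it is supercritical.

A Kato class drift need not be locally integrable to any power greater than one, and its solutions need not satisfy \eqref{e:energy}. The two kinds of singularity can nevertheless be combined. The case $b_2=0$ of the following theorem is the weak uniqueness theorem of \cite{CW}.

\begin{thm}\label{T:kato}
Let $b(t,x)=b_1(x)+b_2(t,x)$, where $b_1\in\bbK_{d,\alpha-1}$ and $b_2$ is Borel. For every initial distribution, uniqueness in law holds among the weak solutions of \eqref{e:sde} with $\int_0^T|b_2(t,X_t)|^{\alpha'}\rd t<\infty$ a.s.
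\end{thm}

We now compare these results with earlier work. Weak uniqueness for \eqref{e:sde} was proved for bounded $b$ by Komatsu \cite{Ko}, and for $b\in L^p$ with $p>d/(\alpha-1)$ by Podolynny and Portenko \cite{PP}. The Kato class was reached in \cite{CW,KS}, on the basis of the heat kernel estimates of Bogdan and Jakubowski \cite{BJ}. For $b\in L^r_tL^p_x$ in the subcritical range $d/p+\alpha/r<\alpha-1$, see \cite{J,FJM}. Beyond that range, Butkovsky and Gallay \cite{BG} obtained weak existence. Distributional drifts, which we do not consider, are treated in \cite{ABM,CM,KP}.

The closest results are those for critical drifts, due to Kinzebulatov and Madou \cite{KM} and, very recently, Kinzebulatov and Yue \cite{KY}. The latter paper proves weak existence and conditional uniqueness for drifts with a sufficiently small critical Morrey norm. This covers $|b(t,x)|\le Kt^{-1/\alpha'}$ for small $K$. Corollary \ref{C:time} removes both the smallness and the condition on the solution in this case, and locates the exact threshold. The Morrey class also contains drifts with spatial singularities for which we make no claim about \eqref{e:control}. The example in Theorem \ref{T:main}(ii) uses the Peano mechanism of Tanaka, Tsuchiya and Watanabe \cite{TTW}; see \cite{GG} for time dependent examples with power singularities.

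Our proof works with the Fokker--Planck equation. Given two solutions $\mu^1,\mu^2$, we study $h=\rd\mu^1/\rd(\mu^1+\mu^2)$, which is bounded whatever $b$ may be. Convex functions of a ratio of two solutions are a known tool for second order equations; see \cite[Chapter 9]{BKRS}. The regularization and its error term are in the tradition of DiPerna and Lions \cite{DL} and of Constantin, E and Titi \cite{CET}. For a second order equation the error is absorbed by the dissipation of $\nabla h$. Here the dissipation has order $\alpha/2<1$, and that argument fails. We regularize with a stable kernel of index $\beta\in(\alpha,2)$, to which $Y$ is subordinate. The error and the dissipation can then both be estimated through one scalar function, the variance of $h$ lost at a given scale. Condition \eqref{e:K} comes from the resulting inequality for this function.

Section \ref{S:2} proves uniqueness for the Fokker--Planck equation. Section \ref{S:3} contains the proofs of Theorem \ref{T:main} and its corollaries, and Section \ref{S:4} that of Theorem \ref{T:kato}. The letter $C$ denotes constants whose value may change from line to line.

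\section{Uniqueness for the Fokker--Planck equation}\label{S:2}

We allow loss of mass, so that the result will apply to killed processes. A measurable family $(\mu_t)_{0\le t\le T}$ of finite nonnegative measures on $\R^d$ is a \emph{subsolution} with killing measure $\kappa$ if $\int_0^T\mu_t(|b(t,\cdot)|)\rd t<\infty$, $\kappa$ is a finite nonnegative measure on $(0,T]\times\R^d$, and
\begin{equation}\label{e:FP}
\mu_t(f)=\mu_0(f)+\int_0^t\mu_s\big(\sL f+b(s,\cdot)\cdot\nabla f\big)\rd s-\int_{(0,t]\times\R^d}f(y)\,\kappa(\rd s,\rd y)
\end{equation}
for all $t\le T$ and $f\in C_b^2(\R^d)$. Taking $f=1$ shows that $\|\mu_t\|$ is nonincreasing.

\begin{thm}\label{T:FP}
Let $\omega$ be a modulus that satisfies \eqref{e:K}. For $i=1,2$, let $(\mu^i_t)$ be a subsolution with killing measure $\kappa^i$. Suppose that, for some $A$ and all Borel $\varphi$ with values in $[0,1]$,
\begin{equation}\label{e:controlFP}
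\int_0^T\!\!\int\varphi\,|b|\,\rd\mu^i_t\,\rd t\le A\,\omega\Big(\int_0^T\!\!\int\varphi\,\rd\mu^i_t\,\rd t\Big),\qquad i=1,2 .
\end{equation}
Then
\begin{equation}\label{e:contr}
\|\mu^1_T-\mu^2_T\|\le\|\mu^1_0-\mu^2_0\|+\|\kappa^1\|+\|\kappa^2\| .
\end{equation}
\end{thm}

The proof needs some notation and two lemmas. Let $\Phi\in C^2([0,1])$ be convex, and let $\ell_a(z):=\Phi(a)+\Phi'(a)(z-a)$ be its tangent line at $a$. On the closed positive quadrant define
\[
\Psi(a_1,a_2):=(a_1+a_2)\,\Phi(a),\qquad a=\frac{a_1}{a_1+a_2},\qquad\Psi(0,0):=0 .
\]
The function $\Psi$ is convex. It is $C^1$ away from the origin, with
\begin{equation}\label{e:dPsi}
\partial_1\Psi=\ell_a(1),\qquad\partial_2\Psi=\ell_a(0).
\end{equation}
Put $L_\Phi:=\sup_{a\in[0,1]}\max\{|\ell_a(0)|,|\ell_a(1)|\}$. For a pair $\mu=(\mu^1,\mu^2)$ of finite nonnegative measures, set
\[
\bar\mu:=\mu^1+\mu^2,\qquad h:=\frac{\rd\mu^1}{\rd\bar\mu}\in[0,1],\qquad H_\Phi(\mu):=\int\Phi(h)\,\rd\bar\mu .
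\]
We write $H$ for $H_\Phi$ when $\Phi(a)=a^2$.

Let $k(y,x)>0$ be a bounded Borel kernel with $\int k(y,x)\rd x=1$, and suppose that $\bar\mu\ne0$. Denote by $\mu k$ the pair of measures with densities $n_i(x):=\int k(y,x)\mu^i(\rd y)$, and let $n:=(n_1,n_2)$. Thus $H_\Phi(\mu k)=\int\Psi(n)\rd x$. Finally, define
\begin{equation}\label{e:v}
h_k:=\frac{n_1}{n_1+n_2},\qquad v_k(y):=\int\big(h(y)-h_k(x)\big)^2k(y,x)\,\rd x\in[0,1].
\end{equation}

\begin{lemma}\label{L:var}
{\rm (i)} We have $H(\mu)-H(\mu k)=\bar\mu(v_k)$ and
\[
0\le H_\Phi(\mu)-H_\Phi(\mu k)\le\|\Phi''\|_\infty\,\bar\mu(v_k).
\]

{\rm (ii)} If $k_r(y,x)\rd x\to\delta_y$ weakly as $r\downarrow0$ for every $y$, then $\bar\mu(v_{k_r})\to0$.

{\rm (iii)} Suppose that $k$ is $C^1$ in $y$ and $|\nabla_yk|\le Mk$. Let $b\in L^1(\bar\mu;\R^d)$, $j_i(x):=\int b(y)\cdot\nabla_yk(y,x)\,\mu^i(\rd y)$ and $j:=(j_1,j_2)$. Then
\[
\Big|\int\nabla\Psi(n)\cdot j\,\rd x\Big|\le M\,\|\Phi''\|_\infty\,\bar\mu(|b|\,v_k).
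\]
\end{lemma}

\begin{proof}
Let $R(y,x):=\Phi(h(y))-\ell_{h_k(x)}(h(y))$. Then $0\le R(y,x)\le\|\Phi''\|_\infty(h(y)-h_k(x))^2$, and $R(y,x)=(h(y)-h_k(x))^2$ when $\Phi(a)=a^2$.

(i) For fixed $x$, the number $h_k(x)$ is the mean of $h$ with respect to the normalized measure $k(y,x)\bar\mu(\rd y)$. Since tangent lines are affine,
\[
\int\ell_{h_k(x)}(h(y))\,k(y,x)\,\bar\mu(\rd y)=\Psi(n(x)).
\]
Hence $H_\Phi(\mu)-H_\Phi(\mu k)=\iint R(y,x)k(y,x)\,\rd x\,\bar\mu(\rd y)$, and (i) follows.

(ii) The mean minimizes the quadratic error. So for $f\in C_b(\R^d)$,
\[
\bar\mu(v_{k_r})\le\iint(h(y)-f(x))^2k_r(y,x)\,\rd x\,\bar\mu(\rd y)\longrightarrow\int(h-f)^2\rd\bar\mu .
\]
The limit can be made arbitrarily small by the choice of $f$.

(iii) The assumption gives $k(y',x)\le e^{M|y-y'|}k(y,x)$. We may therefore differentiate $\int k(y,x)\rd x=1$ to get $\int\nabla_yk(y,x)\rd x=0$. By \eqref{e:dPsi} and the identity $h\,\ell_a(1)+(1-h)\ell_a(0)=\ell_a(h)$,
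\begin{align*}
\int\nabla\Psi(n)\cdot j\,\rd x
&=\int b(y)\cdot\Big(\int\ell_{h_k(x)}(h(y))\,\nabla_yk(y,x)\,\rd x\Big)\bar\mu(\rd y)\\
&=-\int b(y)\cdot\Big(\int R(y,x)\,\nabla_yk(y,x)\,\rd x\Big)\bar\mu(\rd y).
\end{align*}
The bound on $R$ completes the proof.
\end{proof}

The second lemma is the only place in this section where \eqref{e:K} and $\alpha>1$ are used.

\begin{lemma}\label{L:seq}
Let $\omega$ be a modulus that satisfies \eqref{e:K}. Let $\rho_k=\theta^k$ with $\theta\in(0,1)$, let $U_0\ge U_1\ge\cdots$ tend to $0$, and put $F_k:=\omega(U_k)/\rho_k$. Suppose that, for some constant $A$,
\begin{equation}\label{e:seq}
\sum_{j=0}^{k-1}\frac{U_j-U_k}{\rho_j^\alpha}\le A\,(1+F_k),\qquad k\ge1 .
\end{equation}
Then $\liminf_{k\to\infty}F_k=0$.
\end{lemma}

\begin{proof}
Suppose not. Then every $U_k$ is positive and $\inf_kF_k>0$, so the right side of \eqref{e:seq} is at most $CF_k$. Keeping only the term $j=k-1$, we get
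\[
U_{k-1}-U_k\le C\rho_k^{\alpha-1}\omega(U_k).
\]
Since $\alpha>1$ and $U_i\downarrow0$, summation gives
\[
U_k=\sum_{i>k}(U_{i-1}-U_i)\le C\,\omega(U_k)\sum_{i>k}\rho_i^{\alpha-1}\le C\rho_k^{\alpha-1}\omega(U_k).
\]
In other words, $D_k:=U_k/\rho_k^\alpha\le CF_k$. We also have $\sum_{j<k}\rho_j^{-\alpha}\le C\rho_k^{-\alpha}$. Returning to \eqref{e:seq}, we obtain
\[
S_k:=\sum_{j=0}^kD_j\le CF_k+CD_k\le CF_k .
\]
Thus $\omega(U_{k+1})=\rho_{k+1}F_{k+1}\ge C^{-1}\rho_kS_k$, and so
\[
\int_{U_{k+1}}^{U_k}\frac{\rd v}{\omega(v)^\alpha}\le\frac{U_k}{\omega(U_{k+1})^\alpha}\le C\,\frac{D_k}{S_k^\alpha}.
\]
For $k\ge1$ we have $D_k/S_k^\alpha\le\int_{S_{k-1}}^{S_k}s^{-\alpha}\rd s$. As $S_0>0$ and $\alpha>1$, the series $\sum_kD_k/S_k^\alpha$ converges. Hence $\int_0^{U_0}\omega^{-\alpha}\rd v<\infty$, which contradicts \eqref{e:K}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:FP}.}
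Write $\mu_t=(\mu^1_t,\mu^2_t)$ and $\bar\kappa=\kappa^1+\kappa^2$. We may assume that $\bar\mu_T\ne0$, and then $\bar\mu_t\neq0$ for all $t$. Choose a jointly Borel version of $h(t,y)=\rd\mu^1_t/\rd\bar\mu_t(y)$ for a.e.\ $t$. The proof has four steps.

\medskip

(i) \emph{Regularization.} Fix $\beta\in(\alpha,2)$, and let $g_r$ be the density at time $r$ of the rotationally symmetric $\beta$-stable process. It is positive and smooth, its derivatives are bounded and integrable, and $g_r*g_s=g_{r+s}$. By \cite[Lemma 5]{BJ},
\begin{equation}\label{e:score}
|\nabla g_r|\le Cr^{-1/\beta}g_r .
\end{equation}
Bochner's subordination formula states that, for a constant $c>0$,
\begin{equation}\label{e:sub}
\sL f=c\int_0^\infty(g_s*f-f)\,s^{-1-\alpha/\beta}\,\rd s,\qquad f\in C_b^2(\R^d).
\end{equation}
For $f=g_r$ this integral converges absolutely in $L^1$, because $\|g_{r+s}-g_r\|_1\le C_r(s\wedge1)$.

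Fix $r>0$. We apply the notation of Lemma \ref{L:var} to the pair $\mu_t$ and the kernel $k(y,x)=g_r(x-y)$. This defines $n_i(t,x)$, $j_i(t,x)$, and the function in \eqref{e:v}, which we now call $v_r(t,y)$. Set
\begin{equation}\label{e:U}
U(r):=\int_0^T\!\!\int v_r(t,y)\,\bar\mu_t(\rd y)\,\rd t=\int_0^T\big(H(\mu_t)-H(\mu_t*g_r)\big)\rd t .
\end{equation}
By Lemma \ref{L:var}(i), applied to the pair $\mu_t*g_r$, the function $U$ is nondecreasing. By Lemma \ref{L:var}(ii) and dominated convergence, $U(0+)=0$.

\medskip

(ii) \emph{An entropy inequality.} Taking $f(y)=g_r(x-y)$ in \eqref{e:FP} gives
\[
n_i(t,x)=n_i(0,x)+\int_0^t\big(\sL n_i+j_i\big)(s,x)\,\rd s-\int_{(0,t]\times\R^d}g_r(x-y)\,\kappa^i(\rd s,\rd y).
\]
For fixed $x$, the path $t\mapsto n(t,x)$ is right continuous and of bounded variation. Its jumps are downward and $n_1+n_2>0$, so it stays away from the origin. Since $|\partial_i\Psi|\le L_\Phi$, the chain rule for functions of bounded variation yields
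\begin{equation}\label{e:chain}
\Psi(n(T,x))\le\Psi(n(0,x))+\int_0^T\nabla\Psi(n)\cdot(\sL n+j)\,\rd t+L_\Phi\int g_r(x-y)\,\bar\kappa(\rd t,\rd y).
\end{equation}
Every term is integrable in $x$. By convexity,
\[
\nabla\Psi(n)\cdot(g_s*n-n)\le\Psi(g_s*n)-\Psi(n).
\]
Together with \eqref{e:sub}, this gives
\[
\int_0^T\!\!\int\nabla\Psi(n)\cdot\sL n\,\rd x\,\rd t\le-\mathcal D_\Phi(r),
\]
where
\[
\mathcal D_\Phi(r):=c\int_0^\infty\!\!\int_0^T\big(H_\Phi(\mu_t*g_r)-H_\Phi(\mu_t*g_{r+s})\big)\rd t\;s^{-1-\alpha/\beta}\,\rd s\ \ge0 .
\]
For the drift term we use Lemma \ref{L:var}(iii), \eqref{e:score}, and \eqref{e:controlFP} with $\varphi=v_r$:
\[
\int_0^T\Big|\int\nabla\Psi(n)\cdot j\,\rd x\Big|\rd t
\le C\|\Phi''\|_\infty r^{-1/\beta}\int_0^T\!\!\int|b|\,v_r\,\rd\bar\mu_t\,\rd t
\le C\|\Phi''\|_\infty r^{-1/\beta}\omega(U(r)).
\]
Integrating \eqref{e:chain} over $x$, we arrive at
\begin{equation}\label{e:ent}
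H_\Phi(\mu_T*g_r)+\mathcal D_\Phi(r)\le H_\Phi(\mu_0*g_r)+L_\Phi\|\bar\kappa\|+C\|\Phi''\|_\infty\,r^{-1/\beta}\omega(U(r)),
\end{equation}
with $C$ independent of $r$ and $\Phi$.

\medskip

(iii) \emph{The error term vanishes along a sequence.} Take $\Phi(a)=a^2$ in \eqref{e:ent}. Since $0\le H(\mu)\le\|\bar\mu\|$, it follows from \eqref{e:U} that
\begin{equation}\label{e:closed}
\int_0^\infty\big(U(r+s)-U(r)\big)s^{-1-\alpha/\beta}\,\rd s\le C\big(1+r^{-1/\beta}\omega(U(r))\big),\qquad r>0 .
\end{equation}
Let $r_k=2^{-k}$, $\rho_k=r_k^{1/\beta}$ and $U_k=U(r_k)$. For $j<k$ and $s\in[r_j,2r_j]$ we have $U(r_k+s)\ge U_j$. Also, $\int_{r_j}^{2r_j}s^{-1-\alpha/\beta}\rd s$ is a constant multiple of $\rho_j^{-\alpha}$. So \eqref{e:closed} with $r=r_k$ implies \eqref{e:seq}. By Lemma \ref{L:seq},
\[
\liminf_{r\downarrow0}\,r^{-1/\beta}\omega(U(r))=0 .
\]

\medskip

(iv) \emph{Conclusion.} Now let $\Phi$ be arbitrary. Drop $\mathcal D_\Phi(r)$ from \eqref{e:ent}, and let $r\downarrow0$ along the sequence from step (iii). Lemma \ref{L:var}(i) and (ii) give
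\begin{equation}\label{e:final}
H_\Phi(\mu_T)\le H_\Phi(\mu_0)+L_\Phi\|\bar\kappa\| .
\end{equation}
For $\Phi(a)=((2a-1)^2+\eta^2)^{1/2}$, the Cauchy--Schwarz inequality shows that $L_\Phi\le(1+\eta^2)^{1/2}$. Moreover $H_\Phi(\mu)\to\|\mu^1-\mu^2\|$ as $\eta\downarrow0$. This proves \eqref{e:contr}. \qed

\section{The stochastic differential equation}\label{S:3}

We first check that the pathwise condition is covered by Definition \ref{D:1}.

\begin{lemma}\label{L:path}
A weak solution that satisfies \eqref{e:path} is $\omega$-controlled. If the supremum in \eqref{e:path} is at most a constant $A$, then \eqref{e:control} holds with $\sigma=\infty$.
\end{lemma}

\begin{proof}
Let $Z_t$ be the supremum in \eqref{e:path} taken over $E\subset[0,t]$. It is nondecreasing and left continuous. It is adapted, because
\[
\sup_{E\subset[0,t],\ |E|\le v}\int_E|b(s,X_s)|\rd s=\inf_{\lambda\ge0}\Big(\lambda v+\int_0^t(|b(s,X_s)|-\lambda)^+\rd s\Big).
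\]
Let $\sigma=\inf\{t\le T:Z_t>A\}$, with $\inf\emptyset=\infty$. Then $Z_{T\wedge\sigma}\le A$, and $\bbP(\sigma\le T)=\bbP(Z_T>A)$ tends to $0$ as $A\to\infty$. For $u\in(0,1)$, put $E_u=\{t\le T\wedge\sigma:\varphi(t,X_t)>u\}$. Then
\[
\int_0^{T\wedge\sigma}(\varphi|b|)(t,X_t)\,\rd t=\int_0^1\!\!\int_{E_u}|b(t,X_t)|\,\rd t\,\rd u\le A\int_0^1\omega(|E_u|)\,\rd u .
\]
Jensen's inequality with respect to $\rd u\,\rd\bbP$ gives \eqref{e:control}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:main}(i).}
Let $X$ and $X'$ be $\omega$-controlled solutions, possibly on different spaces. Fix $0\le s<t\le T$. Let $\xi$ and $\xi'$ take values in $[0,1]$ and be measurable with respect to $\calF_s$ and $\calF'_s$, respectively. We claim that
\begin{equation}\label{e:weighted}
\big\|\bbE[\xi;X_t\in\cdot\,]-\bbE'[\xi';X'_t\in\cdot\,]\big\|\le\big\|\bbE[\xi;X_s\in\cdot\,]-\bbE'[\xi';X'_s\in\cdot\,]\big\| .
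\end{equation}

Given $\delta>0$, take $\sigma$ as in Definition \ref{D:1}. For $u\in[s,t]$ set
\[
\mu^1_u:=\bbE[\xi;\ X_u\in\cdot\,,\ u<\sigma],\qquad\kappa^1:=\bbE[\xi;\ (\sigma,X_\sigma)\in\cdot\,,\ s<\sigma\le t].
\]
By It\^o's formula and optional stopping, $(\mu^1_u)$ is a subsolution on $[s,t]$ with killing measure $\kappa^1$, and $\|\kappa^1\|\le\delta$. We can write
\[
\id_{[s,t]}(u)\,\mu^1_u(\rd y)\,\rd u=\chi(u,y)\,\bbP(X_u\in\rd y,\,u<\sigma)\,\rd u
\]
with a Borel function $0\le\chi\le1$. Applying \eqref{e:control} to $\chi\varphi$ gives \eqref{e:controlFP}. Define $\mu^2$ and $\kappa^2$ from $X'$ in the same way, and apply Theorem \ref{T:FP} on $[s,t]$. Since $\|\mu^1_u-\bbE[\xi;X_u\in\cdot\,]\|\le\delta$, and likewise for $\mu^2_u$, we obtain \eqref{e:weighted} up to an error of at most $6\delta$. Letting $\delta\downarrow0$ proves the claim.

The choice $\xi=\xi'=1$ gives the assertion about total variation. Suppose next that the initial distributions agree. Let $0=t_0<t_1<\dots<t_{m+1}$, and assume that $X$ and $X'$ have the same joint law at the times $t_0,\dots,t_m$. Take $s=t_m$, $t=t_{m+1}$, $\xi=\prod_{j\le m}\id_{B_j}(X_{t_j})$ and $\xi'=\prod_{j\le m}\id_{B_j}(X'_{t_j})$, where the $B_j$ are Borel sets. The right side of \eqref{e:weighted} vanishes, so the joint laws at $t_0,\dots,t_{m+1}$ agree. By induction, $X$ and $X'$ have the same law.

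Finally, take $X'=X$ and $\xi'=\bbE[\xi\,|\,X_s]$. Again the right side of \eqref{e:weighted} vanishes. Hence, for bounded Borel $f$,
\[
\bbE[\xi f(X_t)]=\bbE[\xi'f(X_t)]=\bbE\big[\xi\,\bbE[f(X_t)\,|\,X_s]\big].
\]
This is the Markov property. \qed

\medskip

\begin{remark}
Only the martingale problem for $\sL+b\cdot\nabla$ was used, so Theorem \ref{T:main}(i) applies to its $\omega$-controlled solutions as well.

The theorem also remains true when $Y$ is any L\'evy process whose L\'evy measure dominates $c|z|^{-d-\alpha}\id_{\{|z|\le1\}}\rd z$ for some $c>0$. Indeed, convexity and Jensen's inequality give $\int\nabla\Psi(n)\cdot\mathcal A n\,\rd x\le0$ for every L\'evy generator $\mathcal A$, and this suffices for step (iv) of the proof of Theorem \ref{T:FP}. For step (iii), write the adjoint generator of $Y$ as $c'\sL+\mathcal A_1-\mathcal A_2$, where $c'>0$, $\mathcal A_1$ is a L\'evy generator and $\mathcal A_2$ is bounded on $L^1$. The last operator only changes the constant in \eqref{e:closed}.
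\end{remark}

All our existence statements come from the following compactness result, which does not require \eqref{e:K}. Step (ii) of its proof compares the solution with a driftless one over a short time, in the spirit of Debussche and Fournier \cite{DF}.

\begin{prop}\label{P:comp}
Let $\omega$ be a modulus, and let $b_n\to b$ locally in Lebesgue measure on $[0,T]\times\R^d$. Let $X^n$ be a weak solution with drift $b_n$, and suppose that $X^n_0$ converges in law. Assume that, for all $n$ and all Borel $\varphi$ with values in $[0,1]$,
\begin{equation}\label{e:unif}
\bbE\int_0^T(\varphi|b_n|)(t,X^n_t)\,\rd t\le\omega\Big(\bbE\int_0^T\varphi(t,X^n_t)\,\rd t\Big).
\end{equation}
Then the laws of $X^n$ on the Skorokhod space are tight. Every limit point is the law of a weak solution of \eqref{e:sde} that satisfies \eqref{e:control} with $\sigma=\infty$ and $A=1$.
\end{prop}

\begin{proof}
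(i) Taking first $\varphi=1$ and then $\varphi=\id_{\{|b_n|>\lambda\}}$ in \eqref{e:unif}, we find
\begin{equation}\label{e:ui}
\bbE\int_0^T|b_n(t,X^n_t)|\,\rd t\le\omega(T),\qquad
\bbE\int_0^T\big(|b_n|\id_{\{|b_n|>\lambda\}}\big)(t,X^n_t)\,\rd t\le\omega\Big(\frac{\omega(T)}\lambda\Big).
\end{equation}
So $I^n_t:=\int_0^tb_n(s,X^n_s)\rd s$ is the sum of a $\lambda$-Lipschitz process and a process whose expected variation tends to $0$ as $\lambda\to\infty$, uniformly in $n$. Hence $(I^n)$ is tight in $C([0,T];\R^d)$, and $(X^n)$ is tight.

By Skorokhod's representation theorem, we may assume along a subsequence that $(X^n_0,Y^n,I^n)$ converges a.s.\ to some $(X_0,Y,I)$. Set $X=X_0+Y+I$. Independence of the increments of $Y^n$ from the past passes to the limit. Thus $Y$ is a stable process with respect to the right continuous filtration generated by $(X_0,Y,I)$.

\medskip

(ii) Let $f$ be smooth and compactly supported on $[0,T]\times\R^d$, with $0\le f\le1$. For $0<\tau\le t$, apply It\^o's formula to $P_{t-s}f(t,\cdot)(X^n_s)$ on $[t-\tau,t]$. Since $\|p(\tau,\cdot)\|_\infty\le C\tau^{-d/\alpha}$ and $\|\nabla p(s,\cdot)\|_1\le Cs^{-1/\alpha}$,
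\[
\bbE f(t,X^n_t)\le C\tau^{-d/\alpha}\|f(t,\cdot)\|_1+C\int_{t-\tau}^t(t-s)^{-1/\alpha}\,\bbE|b_n(s,X^n_s)|\,\rd s .
\]
Integrating over $t$ and using \eqref{e:ui}, we obtain
\begin{equation}\label{e:occ}
\bbE\int_0^Tf(t,X^n_t)\,\rd t\le\tau+C\tau^{-d/\alpha}\|f\|_1+C\tau^{1/\alpha'}\omega(T).
\end{equation}
This bound passes to the limit $X$. It extends to indicators of open sets by monotone convergence, and to indicators of Borel sets by outer regularity. Hence the expected time that $(t,X^n_t)$ or $(t,X_t)$ spends in a set $E$ tends to $0$ with $|E|$, uniformly in $n$.

\medskip

(iii) Let $f_n$ be uniformly bounded Borel functions that converge to $f$ locally in measure. Then
\begin{equation}\label{e:conv}
\bbE\int_0^T|f_n(t,X^n_t)-f(t,X_t)|\,\rd t\to0 .
\end{equation}
To see this, use tightness to restrict to a large ball. There $f$ agrees with a bounded continuous function outside a set of small measure, by Lusin's theorem. Step (ii) controls the exceptional sets, and $X^n_t\to X_t$ for a.e.\ $t$.

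Apply \eqref{e:conv} to $\varphi$ and to $\varphi\,(|b_n|\wedge\lambda)$, and let $\lambda\to\infty$. This gives \eqref{e:control} for $X$. Apply it to $b_n\min\{1,\lambda/|b_n|\}$ and use \eqref{e:ui}. This gives $I_t=\int_0^tb(s,X_s)\rd s$.
\end{proof}

Below, $\psi_n(x)=n^d\psi(nx)$, where $\psi$ is an even, smooth, compactly supported probability density on $\R^d$.

\medskip

\noindent{\bf Proof of Corollary \ref{C:time}, except for the non-uniqueness assertion.}
The function $\omega_f$ is the integral of the decreasing rearrangement of $f$, so it is a modulus. The drifts $b_n=b(t,\cdot)*\psi_n$ satisfy $|b_n|\le f(t)$ and $|\nabla b_n|\le C_nf(t)$. The corresponding equations therefore have strong solutions, and these satisfy \eqref{e:unif} with $\omega=\omega_f$ by Lemma \ref{L:path}. Proposition \ref{P:comp} gives existence.

Every weak solution satisfies \eqref{e:path} with $\omega=\omega_f$, so uniqueness follows from Theorem \ref{T:main}(i). For
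\begin{equation}\label{e:flog}
f(t)=Kt^{-1/\alpha'}(\log(e+1/t))^\gamma,
\end{equation}
the modulus $\omega_f(v)$ is comparable to $v^{1/\alpha}(\log(1/v))^\gamma$ near $0$. It satisfies \eqref{e:K} if and only if $\gamma\le1/\alpha$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{T:main}(ii).}
As $\omega'$ is nonincreasing, $\int_E\omega'\,\rd t\le\omega(|E|)$. So every weak solution satisfies \eqref{e:path}, with supremum at most $1$.

Let $Y^{(1)}$ be the first coordinate of $Y$. Recall that $\bbP(\sup_{s\le t}|Y^{(1)}_s|>a)\le Cta^{-\alpha}$. Since \eqref{e:K} fails,
\[
\sum_{k\ge0}\bbP\Big(\sup_{s\le2^{-k}}|Y^{(1)}_s|>\tfrac12\omega(2^{-k-1})\Big)\le C\int_0^1\omega(v)^{-\alpha}\rd v<\infty .
\]
Hence there is $t_0\in(0,T)$ such that the event $G:=\{|Y^{(1)}_t|\le\omega(t)/2\text{ for all }t\le t_0\}$ has probability at least $3/4$.

By the existence statement just proved, there are weak solutions $X^{n,\pm}$ starting from $\pm e_1/n$. Put $V_t=\pm e_1\cdot X^{n,\pm}_t$ and $\zeta=\inf\{t:V_t\le0\}$. For $t\le\zeta\wedge T$ we have $V_t=1/n+\omega(t)\pm Y^{(1)}_t$. If $\zeta\le t_0$ on $G$, this gives $V_\zeta>0$, whereas $V_\zeta\le0$ by right continuity. Thus, on $G$, we have $\zeta>t_0$ and $V_{t_0}\ge\omega(t_0)/2$.

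By Proposition \ref{P:comp}, subsequences converge in law to weak solutions $X^\pm$ starting from $0$. These have no fixed times of discontinuity, so
\[
\bbP\big(\pm e_1\cdot X^\pm_{t_0}\ge\omega(t_0)/2\big)\ge3/4 .
\]
The two half-spaces are disjoint. Therefore $X^+$ and $X^-$ have different laws. \qed

\medskip

Applying this to $\omega=\omega_f$, with $f$ as in \eqref{e:flog} and $\gamma>1/\alpha$, completes the proof of Corollary \ref{C:time}.

\medskip

\noindent{\bf Proof of Corollary \ref{C:energy}.}
By H\"older's inequality, \eqref{e:energy} implies \eqref{e:path} with $\omega(v)=v^{1/\alpha}$. Uniqueness follows from Lemma \ref{L:path} and Theorem \ref{T:main}(i). The function \eqref{e:flog} with $\gamma=1$ belongs to $L^r(0,T)$ for all $r<\alpha'$, so the preceding example proves the last assertion. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{C:div}.}
Let $N(\lambda)$ be the right side of \eqref{e:weakL}. Suppose that $\varrho_t$, $t\in(0,T]$, are probability densities with $\varrho_t\le C_0t^{-d/\alpha}$. As $d>\alpha$, for $\lambda\ge2$ we have
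\[
\int_0^T\!\!\int_{\{|b(t,\cdot)|>\lambda\}}\varrho_t\,\rd x\,\rd t\le\int_0^\infty\min\{1,C_0t^{-d/\alpha}N(\lambda)\}\,\rd t\le CN(\lambda)^{\alpha/d}\le C\lambda^{-\alpha'}(\log\lambda)^{\alpha'-1}.
\]
Integrating in $\lambda$ gives
\begin{equation}\label{e:tail}
\int_0^T\!\!\int(|b|-\lambda)^+\varrho_t\,\rd x\,\rd t\le C\lambda^{1-\alpha'}(\log\lambda)^{\alpha'-1}.
\end{equation}
Define the modulus
\[
\omega_*(v):=\inf_{\lambda\ge2}\big(\lambda v+\lambda^{1-\alpha'}(\log\lambda)^{\alpha'-1}\big).
\]
The choice $\lambda=v^{-1/\alpha'}(\log(1/v))^{1/\alpha}$ shows that $\omega_*(v)\le C(v\log(1/v))^{1/\alpha}$ for small $v$. So $\omega_*$ satisfies \eqref{e:K}. Since $\varphi|b|\le\lambda\varphi+(|b|-\lambda)^+$, \eqref{e:tail} shows that every solution with the stated density bound is $\omega_*$-controlled. This proves uniqueness.

For existence, let $b_n=b(t,\cdot)*\psi_n$. By \eqref{e:weakL}, $b_n$ and its spatial derivatives are bounded, and $b_n\to b$ in $L^1_{\rm loc}$. Also $\dv b_n\ge-K$. Let $X^n$ be the solution with drift $b_n$ from the given point.

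Nash's argument \cite{N} bounds its density uniformly in $n$. Indeed, nonnegative solutions $u$ of the forward equation, and of the time-reversed backward equation, satisfy
\[
\frac{\rd}{\rd t}\|u\|_1\le K\|u\|_1,\qquad\frac{\rd}{\rd t}\|u\|_2^2\le-2\|(-\Delta)^{\alpha/4}u\|_2^2+K\|u\|_2^2 .
\]
By Nash's inequality, both evolutions over a time $t$ map $L^1$ to $L^2$ with norm at most $Ct^{-d/(2\alpha)}$. By duality and composition, $X^n_t$ has a density $\varrho^n_t\le C_0t^{-d/\alpha}$.

Now $(|b_n|-\lambda)^+\le(|b|-\lambda)^+*\psi_n$, and \eqref{e:tail} applies to $\varrho^n_t*\psi_n$. Hence \eqref{e:unif} holds with $\omega=C\omega_*$. By Proposition \ref{P:comp}, every limit point is a weak solution, and it inherits the density bound. By uniqueness, the whole sequence converges. \qed

\section{Drifts with a Kato class component}\label{S:4}

To prove Theorem \ref{T:kato} we regularize with the semigroup of $\sL+b_1\cdot\nabla$, so that $b_1$ produces no error term. We use the following facts from \cite[Theorem 1 and Corollary 12]{BJ} and, for the gradient estimate and this form of Duhamel's formula, \cite[Theorem 1.1]{WZ}.

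For $b_1\in\bbK_{d,\alpha-1}$ there is a continuous Markov transition density $k_t(y,x)$, which is $C^1$ in $y$ and satisfies the Chapman--Kolmogorov equation. On bounded time intervals,
\begin{equation}\label{e:kernel}
C^{-1}p(t,x-y)\le k_t(y,x)\le Cp(t,x-y),\qquad|\nabla_yk_t(y,x)|\le Ct^{-1/\alpha}k_t(y,x),
\end{equation}
and
\begin{equation}\label{e:duh}
k_t(y,x)=p(t,x-y)+\int_0^t\!\!\int p(s,z-y)\,b_1(z)\cdot\nabla_zk_{t-s}(z,x)\,\rd z\,\rd s .
\end{equation}
Moreover,
\begin{equation}\label{e:kato}
\sup_{y\in\R^d}\int_0^T\!\!\int\big(p+|\nabla p|\big)(s,z-y)\,|b_1(z)|\,\rd z\,\rd s<\infty .
\end{equation}

\noindent{\bf Proof of Theorem \ref{T:kato}.}
We follow the proof of Theorem \ref{T:main}(i), now stopping each solution when $\int_0^t(|b_1|+|b_2|^{\alpha'})(s,X_s)\rd s$ reaches a large level. This integral is finite a.s., because $|b_1|\le|b|+|b_2|$. It is then enough to prove \eqref{e:final}, and hence \eqref{e:contr}, for two of the resulting subsolutions. They satisfy
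\begin{equation}\label{e:int}
\int_0^T\bar\mu_t\big(|b_1|+|b_2|^{\alpha'}\big)\rd t<\infty ,
\end{equation}
and as before we may assume that $\bar\mu_T\neq0$. Let $\omega_2(w)$ be the supremum of $\int_0^T\bar\mu_t(\varphi|b_2|)\rd t$ over all Borel $0\le\varphi\le1$ with $\int_0^T\bar\mu_t(\varphi)\rd t\le w$. H\"older's inequality and truncation of $b_2$ give
\begin{equation}\label{e:om2}
\omega_2(w)\le Cw^{1/\alpha},\qquad\omega_2(w)=o(w^{1/\alpha})\quad\text{as }w\downarrow0 .
\end{equation}

(i) \emph{Removing $b_1$.} Fix $0\le t'<t\le T$, $\tau\in(0,1]$ and $x\in\R^d$. For $r\in[t',t]$, let $u(r,y):=k_{\tau+t-r}(y,x)$. The functions $u$ and $\nabla u$ are bounded. By \eqref{e:duh} and the Chapman--Kolmogorov equation,
\begin{equation}\label{e:u}
u(r)=P_{t-r}u(t)+\int_r^tP_{s-r}\big(b_1\cdot\nabla u(s)\big)\rd s .
\end{equation}
By \eqref{e:kato}, this identity may be differentiated in $y$ under the integral sign. On the other hand, It\^o's formula gives, for $s\in[t',t]$ and $f\in C_b^\infty(\R^d)$,
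\begin{equation}\label{e:free}
\mu^i_s(f)=\mu^i_{t'}(P_{s-t'}f)+\int_{t'}^s\mu^i_r(b\cdot\nabla P_{s-r}f)\,\rd r-\int_{(t',s]\times\R^d}P_{s-r}f(y)\,\kappa^i(\rd r,\rd y).
\end{equation}
Mollification extends \eqref{e:free} to $f\in C_b^1$. For a.e.\ $s$ we have $\int_{t'}^s(s-r)^{-1/\alpha}\mu^i_r(|b|)\rd r<\infty$. For such $s$, both sides are finite signed measures acting on $f$, so \eqref{e:free} holds for all bounded Borel $f$.

Apply \eqref{e:free} to truncations of $f=b_1\cdot\nabla u(s)$ and integrate over $s\in[t',t]$. By \eqref{e:kato} and \eqref{e:int}, we may remove the truncation and use Fubini's theorem. Now add \eqref{e:free} with $s=t$ and $f=u(t)$. In view of \eqref{e:u}, the terms with $b_1$ cancel, and
\[
\mu^i_t(u(t))=\mu^i_{t'}(u(t'))+\int_{t'}^t\mu^i_r\big(b_2\cdot\nabla u(r)\big)\rd r-\int_{(t',t]\times\R^d}u\,\rd\kappa^i .
\]
The same identity holds on every subinterval of $[t',t]$. So we can apply the chain rule, as in \eqref{e:chain}, to $n_i(r,x)=\mu^i_r(k_{\tau+t-r}(\cdot,x))$, and then integrate over $x$. Write $v_s(r,y)$ for the function \eqref{e:v} associated with the pair $\mu_r$ and the kernel $k_s$. Lemma \ref{L:var}(iii) and \eqref{e:kernel} yield
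\begin{equation}\label{e:char}
\begin{aligned}
H_\Phi(\mu_tk_\tau)\le{}&H_\Phi(\mu_{t'}k_{\tau+t-t'})+L_\Phi\,\bar\kappa\big((t',t]\times\R^d\big)\\
&+C\|\Phi''\|_\infty\int_{t'}^t(\tau+t-r)^{-1/\alpha}\,\bar\mu_r\big(|b_2|\,v_{\tau+t-r}\big)\rd r .
\end{aligned}
\end{equation}

(ii) \emph{A bound on the lost variance.} Let
\[
W(\tau):=\int_0^T\bar\mu_t(v_\tau)\,\rd t=\int_0^T\big(H(\mu_t)-H(\mu_tk_\tau)\big)\rd t .
\]
By Lemma \ref{L:var}, $\bar\mu_t(v_\tau)$ is nondecreasing in $\tau$ and $W(0+)=0$. Let $0<\eps<\tau\le1\wedge T$. Use \eqref{e:char} with $\Phi(a)=a^2$, with $\eps$ in place of $\tau$, and with $t'=t-\tau+\eps$. Integrate over $t\in[\tau-\eps,T]$. The omitted end intervals and the killing term contribute at most $C\tau$. By \eqref{e:om2},
\[
W(\tau)-W(\eps)\le C\tau+C\int_\eps^\tau s^{-1/\alpha}\omega_2(W(s))\,\rd s\le C\tau+C\tau^{1/\alpha'}W(\tau)^{1/\alpha}.
\]
Letting $\eps\downarrow0$ and using Young's inequality, we get $W(\tau)\le C\tau$.

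\medskip

(iii) \emph{Conclusion.} Let $\tau=T/m$, where $m$ is a large integer, and apply \eqref{e:char} on each interval $[(j-1)\tau,j\tau]$, $1\le j\le m$. By Lemma \ref{L:var}(i), $H_\Phi(\mu_{t'}k_{2\tau})\le H_\Phi(\mu_{t'}k_\tau)$, so the inequalities telescope. In the error terms the parameter $\tau+t-r$ lies in $[\tau,2\tau]$, and hence $\bar\mu_r(v_{\tau+t-r})\le\bar\mu_r(v_{2\tau})$. Therefore
\[
H_\Phi(\mu_Tk_\tau)\le H_\Phi(\mu_0k_\tau)+L_\Phi\|\bar\kappa\|+C\|\Phi''\|_\infty\,\tau^{-1/\alpha}\omega_2(W(2\tau)).
\]
By step (ii) and \eqref{e:om2}, the last term tends to $0$ as $m\to\infty$. Lemma \ref{L:var}(i) and (ii) now give \eqref{e:final}, and the theorem follows. \qed

\end{document}
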